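# A short proof of the Hermitian Young operator theorem without representation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keppeler and Sjödahl proved that the recursion $P_T=P_{T'}Y_TP_{T'}$ turns the Young operators $Y_T$ into a complete family of mutually orthogonal Hermitian projectors with the same traces. We prove this using only the pigeonhole principle, linear algebra, and two classical formulas that count standard tableaux. No result from the representation theory of the symmetric or unitary groups is used. We do not even assume Young's theorem $Y_T^2=Y_T$, which follows as a corollary.

## 1. The theorem

Let $A_n=\mathbb C[\mathfrak S_n]$ be the group algebra of the symmetric group, with the usual inclusions $A_1\subset A_2\subset\cdots$. Let $x\mapsto x^*$ be the conjugate-linear extension of $g\mapsto g^{-1}$. A *trace map* is a linear map $t$ from $A_n$ to a vector space such that $t(xy)=t(yx)$.

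Let $\mathcal T_n$ be the set of standard Young tableaux with $n$ boxes. For $T\in\mathcal T_n$, let $T_k$ be the subtableau containing $1,\dots,k$, and put $T'=T_{n-1}$. Let $R_T$ and $C_T$ be the row and column groups of $T$. If $T$ has shape $\lambda$, and $h_\lambda$ is the product of the hook lengths of $\lambda$, put

$$
s_T=\sum_{g\in R_T}g,\qquad a_T=\sum_{g\in C_T}\operatorname{sgn}(g)\,g,\qquad Y_T=\frac{s_Ta_T}{h_\lambda}.
$$

Define $P_T=1$ for $n=1$, and

$$
P_T=P_{T'}\,Y_T\,P_{T'}\qquad(n\ge2).
$$

In particular $P_T=Y_T$ for $n=2$, which is the starting point in [KS].

**Theorem.** *For all $n\ge1$ and $T,U\in\mathcal T_n$:*

- (i) $P_TP_U=\delta_{TU}P_T$;
- (ii) $t(P_T)=t(Y_T)$ *for every trace map $t$ on $A_n$*;
- (iii) $\sum_{T\in\mathcal T_n}P_T=1$;
- (iv) $P_T^*=P_T$.

Let $A_n$ act on $(\mathbb C^N)^{\otimes n}$ by permuting the factors. Then $*$ becomes the Hermitian adjoint, the inclusion $A_{n-1}\subset A_n$ becomes $x\mapsto x\otimes\mathbf 1$, and the operator trace is a trace map. So the Theorem gives all four assertions of the main theorem of Keppeler and Sjödahl [KS, §5], for every $n$ and $N$.

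The proof quotes only two results. If $f_\lambda$ is the number of standard tableaux of shape $\lambda\vdash n$, then

$$
f_\lambda=\frac{n!}{h_\lambda},\qquad\qquad \sum_{\lambda\vdash n}f_\lambda^2=n!. \tag{1}
$$

These are the hook length formula [FRT] and the Robinson–Schensted identity. Both have elementary proofs that involve no representations [GNW, Sc].

## 2. Earlier proofs, and what is new

There are three established routes to these results.

1. **The classical route.** The $P_T$ are Thrall's seminormal idempotents, and Thrall proved (i) and (iii) [Th]. Rutherford [Ru] and Garsia [Ga] give expositions. This route builds on the theory of Young symmetrizers. It needs von Neumann's sandwich lemma, which gives $Y_TA_nY_T\subseteq\mathbb CY_T$, and Young's theorem $Y_T^2=Y_T$. The normalization in Young's theorem is itself a substantial step; see [Gr, §5.11.2].

2. **The proof of Keppeler and Sjödahl** [KS]. They take as known that $Y_T$ is a primitive idempotent projecting onto an irreducible $SU(N)$-module. They prove (ii) by a diagrammatic partial-trace calculation from [ECK]. They prove (iv) by Schur's lemma and a multiplicity-one property of tensor products. For (iii) they use $\sum_T\operatorname{tr}Y_T=N^n$.

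3. **The spectral route.** Murphy [Mu] and Vershik and Okounkov [VO] construct the seminormal form from Jucys–Murphy elements. The resulting idempotents are visibly Hermitian, but one must first develop that theory and then identify them with the recursively defined $P_T$. Doty, Lauve and Seelinger [DLS] carry out this identification. Stern [St] uses the branching rule to split $A_n$ into orthogonal lines indexed by pairs of tableaux, and relates these lines to Young symmetrizers.

The contribution of this note is a proof that needs none of these prerequisites. Its key point is that (ii) can be proved first, in one line, before $Y_T$ or $P_T$ is known to be idempotent. Applying (ii) to a vector-valued trace map then gives $n!$ nonzero, mutually orthogonal subspaces of the $n!$-dimensional space $A_n$. This forces (i), (iii) and (iv) at once.

Several ingredients are classical. Lemma 1 is the usual dominance argument [Sa, §2.2]. Lemma 2(b) is a form of the triangularity between Young's natural and seminormal constructions [Mu, St], obtained here directly from the recursion. Counting dimensions with $\sum f_\lambda^2=n!$ is also a classical device. We prove everything we use except (1).

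## 3. The proof

### Two vanishing lemmas

For $T\in\mathcal T_k$, let $J_T$ be the intersection of the two-sided ideals of $A_k$ generated by $s_T$ and by $a_T$. This ideal contains $Y_T$, and hence $P_T$. It is stable under $*$, because $s_T^*=s_T$ and $a_T^*=a_T$.

**Lemma 1.** *If $T,U\in\mathcal T_k$ have different shapes, then one of $s_T,a_T$ annihilates $J_U$ on both sides. In particular $J_TJ_U=0$.*

*Proof.* Let the shapes of $T$ and $U$ be $\lambda$ and $\mu$. Choose $j$ with $\lambda_1+\dots+\lambda_j\ne\mu_1+\dots+\mu_j$.

Suppose the left side is larger, and let $g\in\mathfrak S_k$. Then some two numbers share a row of $T$ and a column of the filling $gU$. Otherwise the first $j$ rows of $T$ would contain at most $\min(j,\ell)$ numbers from each column of $gU$ of length $\ell$, and so at most $\mu_1+\dots+\mu_j$ numbers in all.

The transposition $\sigma$ of these two numbers satisfies $\sigma\in R_T$ and $g^{-1}\sigma g\in C_U$. Thus

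$$
s_T\,g\,a_U=s_T\,\sigma g\,a_U=s_T\,g\,(g^{-1}\sigma g)\,a_U=-s_T\,g\,a_U .
$$

Hence $s_TA_ka_U=0$, and so $s_TJ_U=0$.

If the right side is larger, the same argument gives $s_UA_ka_T=0$, and so $J_Ua_T=0$. In either case, applying $*$ gives annihilation on the other side. ∎

**Lemma 2.** *Let $T\in\mathcal T_n$ and $U\in\mathcal T_m$, where $m\le n$ and $U\neq T_m$. Then*

- (a) $P_TP_U=P_T^*P_U=P_TP_U^*=0$;
- (b) $P_UY_T=0$ *or* $Y_TP_U=0$.

*Proof.* A standard tableau is determined by the shapes of its subtableaux. So there is a $k\le m$ for which $T_k$ and $U_k$ have different shapes. Put $I=J_{T_k}$ and $J=J_{U_k}$.

Unwinding the recursion writes $P_U$ as a product that begins and ends with $P_{U_k}\in J$. So $P_U$ and $P_U^*$ both lie in $JA_n\cap A_nJ$. Likewise $P_T$ and $P_T^*$ lie in $A_nI$. Since $IJ=0$, this proves (a).

The groups $R_{T_k}$ and $C_{T_k}$ are subgroups of $R_T$ and $C_T$, so summing over cosets gives $Y_T\in s_{T_k}A_n\,a_{T_k}$. By Lemma 1, $Js_{T_k}=0$ or $a_{T_k}J=0$. This proves (b). ∎

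### Proof of the Theorem

Let $\tau(x)$ be the coefficient of the identity in $x\in A_n$. It is a trace map, and left multiplication by $x$ on $A_n$ has trace $n!\,\tau(x)$. The inner product $\langle x,y\rangle=\tau(x^*y)$ makes the permutations orthonormal. Since $R_T\cap C_T=\{1\}$, we have $\tau(Y_T)=1/h_\lambda$ for $T$ of shape $\lambda$.

We use induction on $n$. The case $n=1$ is trivial, so let $n\ge2$.

**Step 1: traces.** Let $t$ be a trace map. By Lemma 2(b), $t(P_SY_T)=t(Y_TP_S)=0$ for every $S\in\mathcal T_{n-1}$ other than $T'$. By induction, $\sum_SP_S=1$ and $P_{T'}^2=P_{T'}$. Therefore

$$
t(Y_T)=\sum_{S\in\mathcal T_{n-1}}t(P_SY_T)=t(P_{T'}Y_T)=t(P_{T'}Y_TP_{T'})=t(P_T).
$$

This is (ii).

**Step 2: $n!$ orthogonal lines.** For $T,U\in\mathcal T_n$ of the same shape, put

$$
E_{TU}=P_TA_n\cap A_nP_U .
$$

By (1) there are $n!$ such pairs $(T,U)$. Different pairs give orthogonal subspaces, by Lemma 2(a) and the identities

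$$
\langle P_Tx,P_Wy\rangle=\tau(x^*P_T^*P_W\,y),\qquad
\langle xP_U,yP_W\rangle=\tau(x^*y\,P_WP_U^*).
$$

To see that $E_{TU}\neq0$, use the trace map $z(x)=\sum_{g\in\mathfrak S_n}gxg^{-1}$. Since $T$ and $U$ have the same shape, $Y_T$ and $Y_U$ are conjugate by a permutation. So Step 1 gives

$$
z(P_T)=z(Y_T)=z(Y_U)=z(P_U)=:c .
$$

We have $c\neq0$ because $\tau(c)=n!\,\tau(Y_T)\ne0$. We have $c^*=c$ because $z(s_Ta_T)^*=z(a_Ts_T)=z(s_Ta_T)$. Hence $z(P_T)\,z(P_U)=c^*c\neq0$. Expanding this product shows that $P_T\,g\,P_U\neq0$ for some permutation $g$, so $E_{TU}\ne0$.

Since $\dim A_n=n!$, each $E_{TU}$ is a line, and $A_n$ is their orthogonal direct sum.

**Step 3: the action on the lines.** Fix $T$ of shape $\lambda$. By Step 1, $\tau(P_T)=1/h_\lambda$, so $P_T\neq0$. Both $P_T$ and $P_T^2$ lie in the line $E_{TT}$, so $P_T^2=\gamma P_T$ for some scalar $\gamma$.

Left multiplication by $P_T$ therefore acts as $\gamma$ on each of the $f_\lambda$ lines $E_{TU}$. By Lemma 2(a), it kills every line $E_{WU}$ with $W\ne T$. Taking its trace and using (1), we get

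$$
\gamma f_\lambda=n!\,\tau(P_T)=n!/h_\lambda=f_\lambda ,
$$

so $\gamma=1$.

Thus left multiplication by $P_T$ is the orthogonal projection onto $\bigoplus_UE_{TU}$. As $T$ varies, these subspaces are mutually orthogonal and span $A_n$. Left multiplication is faithful and takes $*$ to the adjoint, so (i), (iii) and (iv) follow. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### A shorter ending if Young's theorem is granted

If one assumes $Y_T^2=Y_T$, as [KS] does, then Steps 2 and 3 can be replaced by the following argument.

Lemma 2(b) gives $Y_TP_SY_T=0$ for $S\in\mathcal T_{n-1}\setminus\{T'\}$. Summing over all $S$ gives $Y_TP_{T'}Y_T=Y_T^2=Y_T$, an identity familiar from the classical route. Hence $P_T^2=P_T$, which with Lemma 2(a) is (i). By Step 1 and (1), the idempotent $1-\sum_TP_T$ has trace $n!-\sum_\lambda f_\lambda^2=0$ on $A_n$. So it vanishes, which is (iii). Finally $P_T=P_T\sum_UP_U^*=P_TP_T^*$ by Lemma 2(a), which gives (iv).

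### Young's theorem and the image of $P_T$

The proof in §3 also recovers facts from which the earlier proofs start. For example, $P_TA_nP_T\subseteq E_{TT}=\mathbb CP_T$, so $P_T$ is a primitive idempotent. The next corollary gives Young's theorem, and shows that $P_T$ and $Y_T$ project onto equivalent representations.

**Corollary.** *For every standard tableau $T$ we have $Y_T^2=Y_T$. The images of $Y_T$ and $P_T$ in $(\mathbb C^N)^{\otimes n}$ are isomorphic as $GL(N)$-modules, and hence as $SU(N)$-modules.*

*Proof.* We may assume $n\ge2$. Write $Y=Y_T$ and $Q=P_{T'}$. Insert (iii), at level $n-1$ or at level $n$, between the two factors of $Y^2$. By Lemma 2(b),

$$
Y^2=YQY,\qquad Y^2=YP_TY=YQYQY=Y^3 .
$$

Put $x=Y-1$ and $B=YY^*$, so that $xY^2=0$. Since $s_T^2=|R_T|\,s_T$ and $a_T^2=|C_T|\,a_T$, the element $BB^*$ is a scalar multiple of $Y^2s_T$. Hence $xBB^*=0$.

For any $b\in A_n$, the equation $xbb^*=0$ implies $(xb)(xb)^*=0$, and so $xb=0$. Applying this with $b=B$ and then with $b=Y$ gives $xY=0$. That is, $Y^2=Y$.

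Now $u=QY$ and $v=YQ$ satisfy $uv=P_T$ and $vu=Y$. So they restrict to mutually inverse maps between the images of $Y$ and $P_T$. They lie in $A_n$, so they commute with $GL(N)$. ∎
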